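\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Distributional chaos holds on a $C^0$-open and dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact topological manifold of positive dimension, with or without boundary, distributional chaos of type 1 (DC1) is shown to hold on an open and dense set of continuous self-maps and, in dimension at least two, of homeomorphisms. The reason is that DC1 occurs whenever two disjoint closed sets have a piecewise syndetic independence set, and this condition on the independence set is sharp. In particular, every extension of a full shift exhibits DC1, and so does every map with shadowing and positive entropy.
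\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a compact metric space. We write $C(X)$ for the continuous self-maps of $X$ and $H(X)$ for its homeomorphisms, both with the topology of the uniform metric $d_{C^0}$. Our main result is the following; the terms in it are explained right after the statement.

\begin{thm}\label{main}
Let $M$ be a compact topological manifold, with or without boundary, of dimension at least $1$, and let $0<c<\infty$. The maps having a $c$-chaotic Cantor set include an open and dense subset of $C(M)$ and, if $\dim M\ge2$, an open and dense subset of $H(M)$. In particular, the maps without DC1 are nowhere dense in these spaces.

The assertion on $C(M)$ remains true if $M$ is any compact absolute neighborhood retract (ANR) without isolated points.
\end{thm}

For $A\subset\mathbb{N}_0=\{0,1,2,\dots\}$, put $\overline{D}(A)=\limsup_{N\to\infty}|A\cap[0,N)|/N$. Following Schweizer and Sm\'ital \cite{SS}, we call $(x,y)\in X^2$ a {\em DC1-pair} for $f\in C(X)$ if
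\[
\overline{D}\{i:d(f^i(x),f^i(y))<\epsilon\}=1\quad\text{and}\quad\overline{D}\{i:d(f^i(x),f^i(y))>\delta\}=1
\]
for all $\epsilon>0$ and some $\delta>0$. The map exhibits {\em DC1} if some uncountable set has only DC1-pairs as its pairs of distinct points. The sets which we construct have stronger properties. Below, $h(f,E)$ is the entropy of $E\subset X$ defined by separated sets (see Section 2).

\begin{defi}
\normalfont
Let $c>0$. A Cantor set $S\subset X$ is {\em $c$-chaotic} for $f\in C(X)$ if the following conditions hold.
\begin{itemize}
\item[(S1)] $\overline{D}\{i:\diam f^i(S)<\epsilon\}=1$ for every $\epsilon>0$.
\item[(S2)] For every $n\ge2$, there is $\delta_n>0$ such that any distinct $x_1,\dots,x_n\in S$ satisfy
\[
\overline{D}\{i:\min_{j\ne j'}d(f^i(x_j),f^i(x_{j'}))>\delta_n\}=1.
\]
\item[(S3)] $h(f,E)\ge c$ for every non-empty relatively open subset $E$ of $S$.
\end{itemize}
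\end{defi}

By (S1) and (S2), such a set is distributionally $n$-$\delta_n$-scrambled for all $n\ge2$ in the terminology of \cite{Ka3,LLT}. The case $n=2$ gives DC1.

Let us compare Theorem \ref{main} with what was known. Yano \cite{Y} showed that large topological entropy holds on an open and dense subset of $C(M)$. Positive entropy yields the weaker chaos DC2 by a theorem of Downarowicz \cite{D}, but Piku\l a's example \cite{Pik} shows that it need not yield a single DC1-pair. Kawaguchi \cite{Ka1} proved that DC1 follows from positive entropy and the limit shadowing property, and deduced that DC1 is dense in $C(M)$. The closest earlier result is in his later paper \cite{Ka3}. There, for a smooth $M$ without boundary, the maps with a Mycielski set which is distributionally $n$-$\delta_n$-scrambled for all $n$ are shown to be residual in $C(M)$, and in $H(M)$ if $\dim M\ge2$. That proof uses shadowing and the zero-dimensionality of the chain recurrent set, two generic properties which are not stable under perturbation. Theorem \ref{main} replaces the residual set by an open and dense one, drops the assumptions on $M$, and adds the entropy bound (S3).

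What does survive a $C^0$-perturbation is a topological horseshoe, which gives a semiconjugacy onto a full shift with no control on the fibers. Oprocha and Wilczy\'nski \cite{OW} and Fory\'s, Oprocha, and Wilczy\'nski \cite{FOW} lifted DC1 through semiconjugacies, assuming that some periodic point has a finite fiber. We show that nothing has to be assumed about the fibers, and that less than a horseshoe is enough.

A set $I\subset\mathbb{N}_0$ is an {\em independence set} for subsets $A_1,\dots,A_k$ of $X$ if
\[
\bigcap_{i\in F}f^{-i}(A_{s(i)})\ne\emptyset
\]
for every non-empty finite $F\subset I$ and every $s:F\to\{1,\dots,k\}$. Given an integer $a\ge1$, we say that $I$ is {\em $a$-piecewise syndetic} if $\mathbb{N}_0$ has arbitrarily long intervals in which any $a$ consecutive integers include an element of $I$. It is {\em piecewise syndetic} if this is so for some $a$.

\begin{thm}\label{crit}
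Let $f\in C(X)$ and let $A_1,\dots,A_k$, $k\ge2$, be pairwise disjoint closed subsets of $X$ with an $a$-piecewise syndetic independence set. Then $f$ has an $(a^{-1}\log k)$-chaotic Cantor set which meets each $A_j$.
\end{thm}

Positive entropy is equivalent to the existence of two disjoint closed sets with an independence set of positive density \cite{HY,KL}. For DC1, the threshold is exactly the one in Theorem \ref{crit}: a set $I$ forces DC1 in every system where it is an independence set for two disjoint closed sets if and only if it is piecewise syndetic (Proposition \ref{sharp}).

If we take $I=a\mathbb{N}_0$ and let the $A_j$ be the preimages of the cylinders of length one, we get the lifting result announced above.

\begin{cor}\label{horse}
Let $f\in C(X)$, $a\ge1$, and $k\ge2$. If the restriction of $f^a$ to a closed $f^a$-invariant set has the one-sided or two-sided full shift on $k$ symbols as a factor, then $f$ has an $(a^{-1}\log k)$-chaotic Cantor set.
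\end{cor}

Such subsystems are called {\em semi-horseshoes}. We refer to \cite{HLT} for many classes of maps known to have them, among which are the $C^1$ partially hyperbolic diffeomorphisms.

Our last result concerns shadowing. Li, Li, and Tu \cite{LLT} obtained distributional chaos for maps with shadowing which are non-trivial and weakly mixing, or non-periodic and transitive with a periodic point. In response to a question of theirs, it was shown in \cite{Ka3} that shadowing and positive entropy suffice if $\dim X=0$. The next theorem removes the condition on the dimension, and it also contains \cite[Theorem 1.2]{Ka1}. Here $CR(f)$ is the chain recurrent set.

\begin{thm}\label{shad}
Let $f\in C(X)$ have the shadowing property or the limit shadowing property; more generally, let $f|_{CR(f)}$ have the shadowing property. Then $f$ has a $c$-chaotic Cantor set for every $0<c<h_{top}(f)$. Moreover, every entropy pair for $f$ is a limit of DC1-pairs.
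\end{thm}

Under the same hypothesis, a DC1-pair forces $h_{top}(f)>0$ \cite[Appendix A]{Ka1}. So for these maps DC1 is equivalent to positive entropy.

As in \cite{Ka4,LLT}, we produce scrambled sets by Baire category, from a compact set in which both the eventually close tuples and the eventually separated tuples are dense. The difficulty is to have both on the same set. Entropy gives close tuples in the supports of conditional measures, an idea due to Blanchard, Host, and Ruette \cite{BHR}. Separated tuples lift from the shift to any closed set which is minimal among those mapping onto it; a minimal choice of this kind, for invariant sets, is made in \cite{FOW}. The new step is to minimize over {\em stationary random} closed sets. A minimizer turns out to have both properties.

Section 2 fixes terminology and recalls the tools. The minimization is carried out in Section 3, and Theorem \ref{crit} is derived from it in Section 4. Section 5 contains the proofs of Theorems \ref{main} and \ref{shad}. The sharpness of the results is discussed in the appendix.

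\section{Preliminaries}

Here we recall the notions and standard results on which the proofs depend.

\subsection{{\it Chains, shadowing, and entropy}}

A {\em $\delta$-chain} of $f\in C(X)$, of length $l\ge1$, is a sequence $(x_i)_{i=0}^l$ with $d(f(x_i),x_{i+1})\le\delta$ for $0\le i<l$. It is a {\em $\delta$-cycle} if $x_0=x_l$. An infinite sequence with the same property is a {\em $\delta$-pseudo orbit}. The {\em shadowing property} means that for each $\epsilon>0$, there is $\delta>0$ such that every $\delta$-pseudo orbit $(x_i)_{i\ge0}$ admits $x\in X$ with $d(f^i(x),x_i)\le\epsilon$ for all $i$. The {\em limit shadowing property} means that $d(f(x_i),x_{i+1})\to0$ implies $d(f^i(x),x_i)\to0$ for some $x$.

The set $CR(f)$ consists of the points lying on a $\delta$-cycle for every $\delta>0$. The restriction $f|_{CR(f)}$ has the same entropy as $f$, and all of its points are chain recurrent for the restriction. It has the shadowing property if $f$ has the shadowing property \cite{Moo} or the limit shadowing property \cite[Theorem 1.1]{Ka2}.

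A set is {\em $(N,r)$-separated} if any two distinct points $x,y$ of it satisfy $d(f^i(x),f^i(y))>r$ for some $0\le i<N$. Let $s_N(E,r)$ be the largest size of an $(N,r)$-separated subset of $E$, and put
\[
h(f,E)=\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log s_N(E,r).
\]
Thus $h(f,X)=h_{top}(f)$. We use the basic properties of conditional entropy and of invariant measures without comment (see \cite{W}).

\subsection{{\it The hyperspace}}

For a compact metric space $Y$, let $2^Y$ be the compact space of its non-empty closed subsets with the Hausdorff metric. For closed $C\subset Y$, the sets $\{K:K\subset C\}$ and $\{K:K\cap C\ne\emptyset\}$ are closed in $2^Y$. The Borel $\sigma$-algebra of $2^Y$ is generated by the sets $\{K:K\cap C\ne\emptyset\}$ with $C$ closed, and also by those with $C$ open. We need the Kuratowski--Mycielski theorem in the following form (see \cite[Section 19.A]{Ke} and \cite{A}).

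\begin{lem}\label{KM}
Let $K$ be a non-empty compact metric space without isolated points, and let $P_n\subset K^n$ be residual for each $n\ge2$. Then, for a residual set of $C\in2^K$, $C$ is a Cantor set and every $n$-tuple of distinct points of $C$, $n\ge2$, lies in $P_n$.
\end{lem}

\section{Random closed sets and a few lemmas}

In this section and the next, $f$, $A_1,\dots,A_k$, and $a$ are as in Theorem \ref{crit}, and $I$ is the given independence set. We work in the compact metrizable space of full orbits
\[
Y=\{y\in X^{\mathbb{Z}}:f(y_i)=y_{i+1}\text{ for all }i\in\mathbb{Z}\},
\]
on which $(Ty)_i=y_{i+1}$ defines a homeomorphism. Fix a countable base $\mathcal{B}$ of $Y$. A {\em pattern} is a map $s$ from a finite set $\dom s\subset\mathbb{Z}$ to $\{1,\dots,k\}$. It determines the closed set
\[
[s]=\{y\in Y:y_i\in A_{s(i)}\text{ for all }i\in\dom s\}.
\]
Let $\Omega$ be the set of $\omega\subset\mathbb{Z}$ which meet every block of $a$ consecutive integers. We regard it as a closed subset of $\{0,1\}^{\mathbb{Z}}$.

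\begin{defi}
\normalfont
Let $\mathcal{Z}$ be the set of $z=(\omega,K)\in\Omega\times2^Y$ such that
\begin{itemize}
\item[(Z1)] $y_i\in A_1\cup\dots\cup A_k$ for all $y\in K$ and $i\in\omega$;
\item[(Z2)] $K\cap[s]\ne\emptyset$ for every pattern $s$ with $\dom s\subset\omega$.
\end{itemize}
Put $R(\omega,K)=(\omega-1,TK)$.
\end{defi}

Under (Z1), there is a continuous coding map
\[
\pi_z:K\to\{1,\dots,k\}^{\omega},\qquad \pi_z(y)_i=j\iff y_i\in A_j.
\]
By compactness, (Z2) says that $\pi_z$ is onto.

\begin{lem}
The set $\mathcal{Z}$ is non-empty and compact, and $R$ is a homeomorphism of $\mathcal{Z}$.
\end{lem}

\begin{proof}
For each fixed $i$ in (Z1) and each fixed $s$ in (Z2), the condition on $(\omega,K)$ is closed. So $\mathcal{Z}$ is compact, and it is clearly preserved by $R$ and $R^{-1}$.

Choose $t_N\ge N$ such that $I-t_N$ meets every block of $a$ consecutive integers in $[-N,N]$. Along a subsequence, $I-t_N$ converges to some $\omega\in\Omega$. Let $s$ be a pattern with $\dom s\subset\omega$. For large $N$ in the subsequence, $t_N+\dom s\subset I$, so there is $x_N\in X$ with $f^{t_N+i}(x_N)\in A_{s(i)}$ for all $i\in\dom s$. A diagonal argument applied to the sequences $(f^{t_N+i}(x_N))_{i\ge-t_N}$ gives a point of $[s]$. By compactness, every element of $\{1,\dots,k\}^\omega$ is then the code of a point of
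\[
K=\{y\in Y:y_i\in A_1\cup\dots\cup A_k\text{ for all }i\in\omega\}.
\]
Hence $(\omega,K)\in\mathcal{Z}$.
\end{proof}

Fix a metric $d_Y$ and a dense sequence $(u_j)_{j\ge1}$ in $Y$, and define
\[
\Phi(\omega,K)=\sum_{j\ge1}2^{-j}d_Y(u_j,K).
\]
This function is continuous, depends only on $K$, and strictly increases when $K$ is replaced by a proper closed subset. The $R$-invariant Borel probability measures on $\mathcal{Z}$ form a non-empty compact set. {\em From now on, $m$ is one of them which maximizes $\int\Phi\,dm$.} The choice of $m$ enters only through the next lemma.

\begin{lem}\label{rigid}
Let $\hat R$ be a measure-preserving map of a probability space $(W,\mu)$. Let $z(w)=(\omega_w,K_w)$ and $z'(w)=(\omega_w,K'_w)$ be measurable maps into $\mathcal{Z}$, defined almost everywhere, such that $z\circ\hat R=R\circ z$ and $z'\circ\hat R=R\circ z'$ almost everywhere. If $z_*\mu=m$ and $K'_w\subset K_w$ almost everywhere, then $K'_w=K_w$ almost everywhere.
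\end{lem}

\begin{proof}
The measure $z'_*\mu$ is $R$-invariant, so $\int\Phi\circ z'\,d\mu\le\int\Phi\circ z\,d\mu$. On the other hand, $\Phi\circ z'\ge\Phi\circ z$, with strict inequality wherever $K'_w\ne K_w$.
\end{proof}

We apply it twice. The first application will give the separated tuples.

\begin{lem}\label{semiopen}
For $m$-almost every $z=(\omega,K)$, the image under $\pi_z$ of every non-empty relatively open subset of $K$ has non-empty interior.
\end{lem}

\begin{proof}
Call a closed set $C\subset Y$ {\em $z$-large} if $\pi_z(K\cap C)$ has non-empty interior, and {\em $z$-small} otherwise. Since $\pi_z(K\cap C)$ is closed, $C$ is $z$-large exactly when there is a pattern $s$ with $\dom s\subset\omega$ such that $K\cap C\cap[s']\ne\emptyset$ for every pattern $s'$ extending $s$ with $\dom s'\subset\omega$. For fixed $C$, this is a Borel condition on $z$.

Let $K^*_z$ be the set of points of $Y$ all of whose closed neighborhoods are $z$-large. Equivalently,
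\[
K^*_z=Y\setminus\bigcup\{V\in\mathcal{B}:\overline{V}\text{ is $z$-small}\}.
\]
It is a closed subset of $K$. The set $\pi_z(K\setminus K^*_z)$ is covered by countably many nowhere dense sets. By Baire's theorem, the compact set $\pi_z(K^*_z)$ is dense in $\{1,\dots,k\}^\omega$, and so equal to it. Thus $(\omega,K^*_z)\in\mathcal{Z}$.

A closed set misses $K^*_z$ if and only if it is covered by finitely many $V\in\mathcal{B}$ with $z$-small closures. Hence $z\mapsto K^*_z$ is Borel. Also, $C$ is $z$-large if and only if $TC$ is $Rz$-large, so $K^*_{Rz}=TK^*_z$. Lemma \ref{rigid}, with $(W,\mu,\hat R)=(\mathcal{Z},m,R)$, gives $K^*_z=K$ almost everywhere. For such $z$, if an open set $O\subset Y$ contains a point of $K$, then $O$ contains a $z$-large closed neighborhood of that point, and $\pi_z(K\cap O)$ has non-empty interior.
\end{proof}

The second application gives the close tuples.

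\begin{lem}\label{close}
For $m$-almost every $(\omega,K)$, the following holds. Given $\epsilon>0$ and non-empty relatively open sets $U_1,\dots,U_n\subset K$, there are $y^j\in U_j$, $1\le j\le n$, and $N\ge0$ such that
\[
\diam\{y^1_i,\dots,y^n_i\}<\epsilon\quad\text{for all }i\ge N.
\]
\end{lem}

\begin{proof}
It is enough to treat countably many values of $\epsilon$, so we fix one.

\smallskip
\noindent
{\em Step 1: a random point of $K$.} On the compact space
\[
W=\{(\omega,K,y)\in\mathcal{Z}\times Y:y\in K\}
\]
consider the homeomorphism $\hat R=R\times T$. We regard $z=(\omega,K)$ and $y$ as functions of $w\in W$. Put $\xi_i=\pi_z(y)_i$ if $i\in\omega$, and $\xi_i=0$ otherwise. These functions are continuous, $\xi_i=\xi_0\circ\hat R^i$, and $w\mapsto(z,(\xi_i)_{i\in\mathbb{Z}})$ is a factor map onto
\[
W_0=\{(z,t)\in\mathcal{Z}\times\{0,\dots,k\}^{\mathbb{Z}}:t_i\ne0\iff i\in\omega\},
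\]
on which the product of $R$ and the shift acts. Define a probability measure on $W_0$ by choosing $z$ with law $m$ and then choosing $t_i$, $i\in\omega$, independently and uniformly in $\{1,\dots,k\}$. This measure is invariant, so it lifts to an $\hat R$-invariant Borel probability measure $\mu$ on $W$.

Let $\mathcal{A}$ be the $\sigma$-algebra on $W$ generated by $z$. Under $\mu$, the law of $z$ is $m$, and the $\xi_i$ are conditionally independent given $\mathcal{A}$.

Take a finite Borel partition of $X$ into sets of diameter less than $\epsilon$. Let $\eta_i$ be the pair consisting of $\xi_i$ and the element of the partition containing $y_i$, so that $\eta_i=\eta_0\circ\hat R^i$. Put
\[
\mathcal{F}_N=\mathcal{A}\vee\sigma(\eta_i:i\ge N),\qquad\mathcal{T}=\bigcap_{N\ge0}\mathcal{F}_N.
\]
Then $\mathcal{A}\subset\mathcal{T}$, $\hat R^{-1}\mathcal{A}=\mathcal{A}$, $\hat R^{-1}\mathcal{F}_N=\mathcal{F}_{N+1}$, and $\hat R^{-1}\mathcal{T}=\mathcal{T}$.

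\smallskip
\noindent
{\em Step 2: conditioning on $\mathcal{T}$ leaves the code uniform.} We claim that for every pattern $s$,
\begin{equation}\label{unif}
\mu(y\in[s]\mid\mathcal{T})=k^{-|\dom s|}\quad\text{almost everywhere on }\{\dom s\subset\omega\}.
\end{equation}
This is a relative form of the classical independence of a Bernoulli factor from the Pinsker factor, and we include the proof. For a random variable $\zeta$ with finitely many values, let
\[
J(\zeta)=H_\mu(\zeta\mid\mathcal{A})-H_\mu(\zeta\mid\mathcal{T})\ge0.
\]
If $\zeta'$ is a function of $\zeta$, then
\[
J(\zeta)-J(\zeta')=H_\mu(\zeta\mid\sigma(\zeta')\vee\mathcal{A})-H_\mu(\zeta\mid\sigma(\zeta')\vee\mathcal{T})\ge0.
\]
Write $\eta_{[0,N)}=(\eta_0,\dots,\eta_{N-1})$, and similarly for $\xi$. Let $b=H_\mu(\eta_0\mid\mathcal{F}_1)$. The chain rule, invariance, and martingale convergence give
\begin{align*}
H_\mu(\eta_{[0,N)}\mid\mathcal{A})&=\sum_{j=0}^{N-1}H_\mu(\eta_0\mid\mathcal{A}\vee\sigma(\eta_1,\dots,\eta_j))=Nb+o(N),\\
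H_\mu(\eta_{[0,N)}\mid\mathcal{T})&\ge H_\mu(\eta_{[0,N)}\mid\mathcal{F}_N)=\sum_{i=0}^{N-1}H_\mu(\eta_i\mid\mathcal{F}_{i+1})=Nb.
\end{align*}
Therefore $J(\xi_{[0,N)})\le J(\eta_{[0,N)})=o(N)$. For $q,l\ge1$, conditional independence and subadditivity give, respectively,
\[
H_\mu(\xi_{[0,ql)}\mid\mathcal{A})=qH_\mu(\xi_{[0,l)}\mid\mathcal{A}),\qquad H_\mu(\xi_{[0,ql)}\mid\mathcal{T})\le qH_\mu(\xi_{[0,l)}\mid\mathcal{T}).
\]
So $qJ(\xi_{[0,l)})\le J(\xi_{[0,ql)})=o(q)$, that is, $J(\xi_{[0,l)})=0$. By the strict concavity of entropy, $\xi_{[0,l)}$ has almost surely the same conditional law given $\mathcal{T}$ as given $\mathcal{A}$. By invariance, this holds for every finite interval in place of $[0,l)$, and \eqref{unif} follows.

\smallskip
\noindent
{\em Step 3: the conditional law of $y$ has support $K$.} Let $\lambda_w$ be a regular conditional distribution of $y$ given $\mathcal{T}$, and put $K'_w=\supp\lambda_w$. An open set $V$ meets $K'_w$ if and only if $\lambda_w(V)>0$, so $w\mapsto K'_w$ is measurable. The invariance of $\mu$ and $\mathcal{T}$ gives $\lambda_{\hat Rw}=T_*\lambda_w$, and hence $K'_{\hat Rw}=TK'_w$, almost everywhere.

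For $V\in\mathcal{B}$, the event $\{K\cap V=\emptyset\}$ belongs to $\mathcal{T}$, and $y\notin V$ on it. So $\lambda_w(V)=0$ almost everywhere on this event. It follows that $K'_w\subset K$ almost everywhere, and in particular $(\omega,K'_w)$ satisfies (Z1). Since there are only countably many patterns, \eqref{unif} shows that it almost surely satisfies (Z2) too. Lemma \ref{rigid} now yields
\begin{equation}\label{support}
\supp\lambda_w=K\quad\text{for $\mu$-almost every }w=(\omega,K,y).
\end{equation}

\smallskip
\noindent
{\em Step 4: conclusion.} The $\sigma$-algebra $\mathcal{F}_N$ is generated by the Borel map $\Theta_N=(z,(\eta_i)_{i\ge N})$. Let $\mu^N_w$ be the disintegration of $\mu$ over $\Theta_N$. For almost every $w$, the measure $\mu^N_w$ is concentrated on the fiber $\Theta_N^{-1}(\Theta_N(w))$ for every $N$, and the reverse martingale theorem gives
\[
\lim_{N\to\infty}\mu^N_w(y\in V)=\lambda_w(V)\quad\text{for every }V\in\mathcal{B}.
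\]
Take $w=(\omega,K,y)$ with these properties and \eqref{support}. Given $U_1,\dots,U_n$, choose $V_j\in\mathcal{B}$ with $\emptyset\ne K\cap V_j\subset U_j$. Then $\lambda_w(V_j)>0$, so for some $N$ we have $\mu^N_w(y\in V_j)>0$ for all $j$. Hence the fiber of $\Theta_N$ through $w$ contains points $(\omega,K,y^j)$ with $y^j\in K\cap V_j$. For each $i\ge N$, the points $y^1_i,\dots,y^n_i$ lie in one element of the partition, as required.

The points $w$ just considered include a $\sigma$-compact set of full $\mu$-measure. Its projection to $\mathcal{Z}$ is a Borel set of full $m$-measure, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{crit}}

We now fix a typical $(\omega,K)$ and show that a generic closed subset of $K$ gives the desired Cantor set.

\begin{proof}[Proof of Theorem \ref{crit}]
The sets $\{z:i\in\omega\}$, $0\le i<a$, cover $\mathcal{Z}$ and have the same $m$-measure. So we can fix $z=(\omega,K)$ with $0\in\omega$ for which the conclusions of Lemmas \ref{semiopen} and \ref{close} hold. Since $\omega$ is infinite, Lemma \ref{semiopen} shows that $K$ has no isolated point. Define $p:K\to X$ by $p(y)=y_0$, and note that $f^i(p(y))=y_i$ for $i\ge0$. Put $c=a^{-1}\log k$, and let $\Delta>0$ be the least distance between two of the sets $A_j$. We describe three residual subsets of $2^K$, one for each of (S1)--(S3).

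\smallskip
(1) For $l\ge1$, let $\mathcal{U}_l$ be the set of $C\in2^K$ such that
\[
|\{0\le i<N:\diam f^i(p(C))<1/l\}|>(1-1/l)N\quad\text{for some }N\ge l.
\]
This set is open. Given $C\in2^K$, cover $C$ by small relatively open sets $U_1,\dots,U_n\subset K$, each meeting $C$. Lemma \ref{close} with $\epsilon=1/l$ gives a set $\{y^1,\dots,y^n\}\in\mathcal{U}_l$ close to $C$. So $\mathcal{U}_l$ is dense. If $C\in\bigcap_l\mathcal{U}_l$, then $p(C)$ satisfies (S1).

\smallskip
(2) For $n\ge2$, choose $\delta_n>0$ such that $d(x,x')\le\delta_n$ implies $d(f^i(x),f^i(x'))<\Delta$ for $0\le i<na$. Let $P_n$ be the set of $(y^1,\dots,y^n)\in K^n$ such that for every $l\ge1$, there is $N\ge l$ with
\[
|\{0\le i<N:\min_{j\ne j'}d(y^j_i,y^{j'}_i)>\delta_n\}|>(1-1/l)N.
\]
This is a $G_\delta$ set, and we show that it is dense. Let $U_1,\dots,U_n\subset K$ be non-empty and relatively open, and list $\omega\cap\mathbb{N}_0$ as $t_0<t_1<\cdots$. By Lemma \ref{semiopen}, $\pi_z(U_j)$ contains a cylinder. So there is $y^j\in U_j$ such that for all large $q$,
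\[
y^j_{t_q}\in A_1\ \text{ if }q\equiv j\pmod n,\qquad y^j_{t_q}\in A_2\ \text{ otherwise}.
\]
Every interval $[i,i+na)$ with $i\ge0$ contains $n$ consecutive terms of $(t_q)$. Hence, for $j\ne j'$ and large $i$, it contains a time $t$ with $d(y^j_t,y^{j'}_t)\ge\Delta$. This forces $d(y^j_i,y^{j'}_i)>\delta_n$ for all large $i$, so $(y^1,\dots,y^n)\in P_n$.

By Lemma \ref{KM}, a generic $C\in2^K$ is a Cantor set whose $n$-tuples of distinct points lie in $P_n$ for all $n\ge2$. The case $n=2$ shows that $p$ is injective on $C$. Thus $p(C)$ is a Cantor set satisfying (S2).

\smallskip
(3) For $V\in\mathcal{B}$ and $l\ge1$, let $\mathcal{V}_{V,l}$ be the set of $C\in2^K$ such that either $C\cap\overline{K\cap V}=\emptyset$, or
\[
s_N(p(C\cap V),\Delta/2)>e^{N(c-1/l)}\quad\text{for some }N\ge l.
\]
Both conditions are open. To prove density, let $C$ meet $\overline{K\cap V}$ and let $\gamma>0$. The set $U=\{y\in K\cap V:d_Y(y,C)<\gamma\}$ is non-empty and open in $K$. So $\pi_z(U)$ contains a cylinder, defined on a finite set $F\subset\omega$. For each large $N$, we can therefore find a finite set $E_N\subset U$ of at least $k^{\lfloor N/a\rfloor-|F|}$ points whose codes on $\omega\cap[0,N)$ are pairwise distinct. Their images under $p$ are distinct and $(N,\Delta/2)$-separated. Hence, for large $N$, the set $C\cup E_N$ belongs to $\mathcal{V}_{V,l}$, and it is within $\gamma$ of $C$.

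If $C$ lies in every $\mathcal{V}_{V,l}$, then $h(f,p(C\cap V))\ge c$ whenever $V\in\mathcal{B}$ meets $C$. Every non-empty relatively open subset of $p(C)$ contains such a set $p(C\cap V)$, so $p(C)$ satisfies (S3).

\smallskip
Finally, since $0\in\omega$, the sets $p^{-1}(A_j)$ form a partition of $K$ into non-empty clopen sets. The sets $C\in2^K$ meeting all of them form a non-empty open subset of $2^K$. Choose $C$ in this subset and in the three residual sets above. Then $S=p(C)$ is $c$-chaotic and meets each $A_j$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{shad}}

For Theorem \ref{main}, we need independence sets which persist under perturbation. The perturbations below are variants of Yano's \cite{Y}, and persistence comes from a crossing argument of the type used by Kennedy and Yorke \cite{KY}. We give the details in the generality required here.

\begin{defi}
\normalfont
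Let $Q\subset X$ be closed, let $\psi:Q\to\mathbb{R}$ be continuous, and let $k\ge2$. A path in $Q$ is {\em long} if $\psi$ takes every value of $[1,2k]$ on it. We say that $G\in C(X)$ is {\em $k$-folding} on $(Q,\psi)$ if $Q$ contains a long path, $G(Q)\subset\Int Q$, and for all $x\in Q$ and $1\le j\le k$,
\[
\psi(x)=2j-1\ \Longrightarrow\ \psi(G(x))<1,\qquad\psi(x)=2j\ \Longrightarrow\ \psi(G(x))>2k.
\]
\end{defi}

\begin{lem}\label{fold}
Let $g\in C(X)$ and $a\ge1$. If $g^a$ is $k$-folding on some $(Q,\psi)$, then every map in a neighborhood of $g$ in $C(X)$ has an $(a^{-1}\log k)$-chaotic Cantor set.
\end{lem}

\begin{proof}
By compactness, being $k$-folding on $(Q,\psi)$ is an open condition, and $g\mapsto g^a$ is continuous. So it suffices to prove the conclusion for $g$ itself. Put $G=g^a$ and $A_j=\psi^{-1}([2j-1,2j])$, $1\le j\le k$. These sets are closed and pairwise disjoint. For each $j$, any long path has a subpath in $A_j$ on which $\psi$ takes both values $2j-1$ and $2j$. The image of this subpath under $G$ is again long. By induction, for any $s_0,\dots,s_l\in\{1,\dots,k\}$, a given long path has a subpath whose image under $G^i$ lies in $A_{s_i}$ for $0\le i\le l$ and whose image under $G^{l+1}$ is long. Thus $a\mathbb{N}_0$ is an independence set for $A_1,\dots,A_k$ with respect to $g$, and Theorem \ref{crit} applies.
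\end{proof}

In the next two lemmas, it matters that $a$ does not depend on $k$.

\begin{lem}\label{anr}
Let $X$ be a compact ANR without isolated points, $f\in C(X)$, and $\epsilon>0$. There is $a\ge1$ such that for every $k\ge2$, some $g\in C(X)$ with $d_{C^0}(f,g)<\epsilon$ has a $k$-folding iterate $g^a$.
\end{lem}

\begin{proof}
Embed $X$ isometrically in a Banach space, and let $\rho$ be a retraction of a neighborhood of $X$ onto $X$. By compactness, there is $\gamma>0$ such that $\rho(x+v)$ is defined and $d(\rho(x+v),x)<\epsilon$ whenever $x\in X$ and $\|v\|\le2\gamma$. Take a $\gamma$-cycle $(x_i)_{i=0}^a$ of $f$ of least length. Then $x_0,\dots,x_{a-1}$ are distinct. Choose pairwise disjoint closed neighborhoods $Q_i$ of $x_i$, $0\le i<a$, so small that, with $Q_a=Q_0$,
\[
d(f(x),x')\le2\gamma\quad\text{for all }x\in Q_i,\ x'\in Q_{i+1}.
\]

Given $k\ge2$, put $L=[0,2k+1]$. Since $X$ is locally path connected and has no isolated point, there are embeddings $e_i:L\to\Int Q_i$. Tietze's theorem gives continuous maps $\psi_i:Q_i\to L$ with $\psi_i\circ e_i=\mathrm{id}_L$. Take a continuous $\tau:L\to L$ with $\tau(2j-1)=0$ and $\tau(2j)=2k+1$ for $1\le j\le k$. Define $g_0$ on $Q_0\cup\dots\cup Q_{a-1}$ by
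\[
g_0=e_{i+1}\circ\psi_i\ \text{ on }Q_i\quad(0\le i<a-1),\qquad g_0=e_0\circ\tau\circ\psi_{a-1}\ \text{ on }Q_{a-1}.
\]
By Dugundji's extension theorem, $g_0-f$ extends to a continuous map $v$ from $X$ to the closed ball of radius $2\gamma$ about $0$. Then $g=\rho\circ(f+v)$ extends $g_0$, and $d_{C^0}(f,g)<\epsilon$. On $Q_0$ we have $g^a=e_0\circ\tau\circ\psi_0$. Since $e_0$ is a long path, $g^a$ is $k$-folding on $(Q_0,\psi_0)$.
\end{proof}

\begin{lem}\label{homeo}
Let $M$ be a compact topological manifold of dimension $n\ge2$, $f\in H(M)$, and $\epsilon>0$. There is $a\ge1$ such that for every $k\ge2$, some $g\in H(M)$ with $d_{C^0}(f,g)<\epsilon$ has a $k$-folding iterate $g^a$.
\end{lem}

\begin{proof}
Take a recurrent point of $f$ and an open neighborhood $O$ of it such that $\diam O<\epsilon$ and $O'=O\setminus\partial M$ is homeomorphic to $\mathbb{R}^n$. For some $t\ge1$, the open set $O\cap f^{-t}(O)$ is non-empty. Since $M\setminus\partial M$ is dense and $f$-invariant, some $y\in O'$ returns to $O'$. Let $a\ge1$ be its first return time, and put $F=f^a$. Identify $O'$ with $\mathbb{R}\times\mathbb{R}^{n-1}$, and take a bounded open ball $V\subset O'$ containing $y$ and $F(y)$. Then $f^i(y)\notin\overline{V}$ for $0<i<a$.

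Let $k\ge2$. After translating and rescaling the coordinates, we may assume that
\[
Q'=[-1,2k+2]\times\{v:|v|\le2\}
\]
is so small a neighborhood of $y$ that $Q'\cup F(Q')\subset V$ and $f^i(Q')\cap V=\emptyset$ for $0<i<a$. Put $Q=[0,2k+1]\times\{v:|v|\le1\}$ and $\psi(t,v)=t$.

A radial compression of $V$ toward a point of $\Int Q$ gives $\phi_1\in H(M)$, equal to the identity outside $V$, with $\phi_1(F(Q'))\subset\Int Q$. Since $n\ge2$, the compactly supported homeomorphisms of $\Int Q$ act transitively on its ordered $2k$-tuples of distinct points. So there is $\phi_2\in H(M)$, equal to the identity outside $\Int Q$, such that $G=\phi_2\circ\phi_1\circ F$ satisfies
\[
\psi(G(2j-1,v))<1\quad\text{and}\quad\psi(G(2j,v))>2k\qquad(1\le j\le k)
\]
for $v=0$. By continuity, there is $0<\theta<1$ such that these inequalities hold for all $|v|\le\theta$. Note also that $G(Q')\subset\Int Q$.

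Take $\chi\in H(M)$ which is the identity outside $Q'$ and satisfies $\chi(t,v)=(t,\theta v)$ on $Q$; it is obtained by a radial interpolation in each slice $\{t\}\times\mathbb{R}^{n-1}$. Then $G\circ\chi$ is $k$-folding on $(Q,\psi)$. The homeomorphism
\[
\phi=\phi_2\circ\phi_1\circ F\circ\chi\circ F^{-1}
\]
is the identity outside $V$, so $g=\phi\circ f$ satisfies $d_{C^0}(f,g)<\epsilon$. On $Q'$ we have $g^i=f^i$ for $0\le i<a$, and hence $g^a=\phi\circ F=G\circ\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A compact manifold of positive dimension is an ANR without isolated points. Given $f\in C(M)$ and $\epsilon>0$, take $a$ from Lemma \ref{anr}, then $k\ge2$ with $a^{-1}\log k\ge c$, and then the corresponding $g$. By Lemma \ref{fold}, $g$ is an interior point of the set of maps with a $c$-chaotic Cantor set. So the interior of this set is dense in $C(M)$. For $H(M)$, use Lemma \ref{homeo} in place of Lemma \ref{anr}.
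\end{proof}

It remains to treat shadowing. That shadowing produces semi-horseshoes of almost full entropy is known (see \cite{DOT,HLT}); the short argument is recalled in the proof.

\begin{proof}[Proof of Theorem \ref{shad}]
Put $\Lambda=CR(f)$ and $g=f|_\Lambda$. By Section 2.1, $g$ has the shadowing property. Given $0<c<h_{top}(f)=h_{top}(g)$, take $c'>c$ and $r>0$ such that $s_N(\Lambda,r)>e^{c'N}$ for infinitely many $N$. Choose $\delta>0$ such that every $2\delta$-pseudo orbit of $g$ is shadowed within $r/2$. Partition $\Lambda$ into finitely many sets, say $q$, of diameter at most $\delta$. There is $l_0$ such that, whenever a $\delta$-chain of $g$ leads from one of these sets to another (or the same) one, some $\delta$-chain of length at most $l_0$ does so.

For each $N$ as above, there are elements $U,V$ of the partition and an $(N,r)$-separated set $E\subset U\cap g^{-N}(V)$ with $|E|\ge q^{-2}e^{c'N}$. Any $x\in E$ is chain recurrent for $g$, so a $\delta$-chain leads from $g^N(x)$ to $x$. Hence there is a $\delta$-chain $(v_i)_{i=0}^l$ of $g$ with $v_0\in V$, $v_l\in U$, and $l\le l_0$. Every infinite concatenation of the blocks
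\[
(x,g(x),\dots,g^{N-1}(x),v_0,\dots,v_{l-1}),\qquad x\in E,
\]
is a $2\delta$-pseudo orbit. It follows that $(N+l)\mathbb{N}_0$ is an independence set for the pairwise disjoint closed sets
\[
A_x=\{u\in X:d(f^i(u),f^i(x))\le r/2\text{ for }0\le i<N\},\qquad x\in E.
\]
For large $N$, we have $(N+l)^{-1}\log|E|\ge c$, and Theorem \ref{crit} gives a $c$-chaotic Cantor set.

Now let $(x,y)$ be an entropy pair. We use only the following property of such pairs \cite[Lemma 3.3 and Section 4]{Ka1}: $x$ and $y$ are distinct points of $\Lambda$, and for every $\delta>0$, there are four $\delta$-chains of $g$ of a common length $a$, leading from each of $x,y$ to each of $x,y$. Let $0<\epsilon<d(x,y)/2$, and take $\delta$ from the shadowing property for this $\epsilon$. Shadowing the concatenations of the four chains shows that $a\mathbb{N}_0$ is an independence set for the closed $\epsilon$-balls about $x$ and $y$. The Cantor set given by Theorem \ref{crit} meets both balls, so their product contains a DC1-pair.
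\end{proof}

\appendix
\section{}

We show here that the hypothesis on the independence set in Theorem \ref{crit} cannot be weakened. The example rests on the fact that proximal systems have no DC1-pair, which is due to Oprocha \cite{O}; compare Kwietniak's results on hereditary shifts \cite{Kw}.

\begin{prop}\label{sharp}
For a non-empty set $I\subset\mathbb{N}_0$, the following are equivalent.
\begin{itemize}
\item[(1)] $I$ is piecewise syndetic.
\item[(2)] Every continuous self-map of a compact metric space for which $I$ is an independence set of two disjoint closed sets exhibits DC1.
\item[(3)] Every such map has a DC1-pair.
\end{itemize}
\end{prop}

\begin{proof}
Theorem \ref{crit} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that (1) fails. Then, for each $a\ge1$, there is $N(a)$ such that every interval of $N(a)$ integers in $\mathbb{N}_0$ contains $a$ consecutive integers outside $I$. Let $X$ be the set of $x\in\{0,1\}^{\mathbb{N}_0}$ such that, for every $a$, each block of length $N(a)$ in $x$ contains $a$ consecutive zeros. This set is closed and invariant under the shift $\sigma$, and it contains every sequence vanishing outside $I$. So $I$ is an independence set for $\{x\in X:x_0=0\}$ and $\{x\in X:x_0=1\}$.

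For $x,y\in X$, every interval of length $N(N(a))$ contains an interval of length $N(a)$ on which $x$ vanishes, and hence one of length $a$ on which both $x$ and $y$ vanish. So for every $\delta>0$, the set $\{i:d(\sigma^i(x),\sigma^i(y))\le\delta\}$ has bounded gaps. Its complement has upper density less than $1$, and $(x,y)$ is not a DC1-pair. Thus (3) fails.
\end{proof}

The other two theorems are also sharp in several respects.

\begin{rem}
\normalfont
(1) The set of all maps with DC1 need not be open. Let $\tau$ be the full tent map, and put $f_t(x,y)=(tx,x\tau(y))$ on $[0,1]^2$ for $0\le t\le1$. Then $f_1$ exhibits DC1 on $\{1\}\times[0,1]$, while for $t<1$ every orbit of $f_t$ converges to the origin.

(2) By Theorem \ref{main}, a generic map has $c$-chaotic Cantor sets for all $c$. If $M$ is smooth, no non-empty open subset of $C(M)$ has this property, because Lipschitz maps are dense and have finite entropy.

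(3) The condition $\dim M\ge2$ is needed for $H(M)$, since homeomorphisms of compact $1$-manifolds have zero entropy. An ANR with an isolated point must be excluded as well, since the constant map to that point is isolated in the space of continuous self-maps.

(4) In Theorem \ref{shad}, we cannot take $c=h_{top}(f)$. Consider the one-point compactification of a disjoint union of subshifts of finite type whose entropies strictly increase to $\log2$, with the added point fixed. This system has the shadowing property and entropy $\log2$, but any Cantor set satisfying (S1) lies in one of the subshifts.
\end{rem}

\end{document}
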